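\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\et}{\mathrm{\acute{e}t}}

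\title{Annihilating wild kernels by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a Galois extension $L/K$ of number fields with group $G$, an odd prime $p$
and an integer $r>1$. Nickel has shown that his leading term conjecture at $s=r$
yields explicit annihilators of Banaszak's $p$-adic wild kernel. We give a short
proof of this theorem, for arbitrary $G$, by applying Cramer's rule to a single
square matrix. No Fitting invariants are needed. We also recover the comparison
with the equivariant Tamagawa number conjecture without using the functional
equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Galois extension $L/K$ of number fields and write $G$ for its group.
Special values of the Artin $L$-series of $L/K$, assembled into central elements
of the group algebra, are expected to annihilate arithmetic $G$-modules.
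For abelian $G$ this is made precise at $s=0$ by Brumer's conjecture on class
groups, and at negative integers by the conjecture of Coates and Sinnott
\cite{CS74} on even $K$-groups. Burns \cite{Bur11} and Nickel \cite{Nic11} have
formulated versions which allow leading terms and arbitrary $G$.

At an integer $r>1$ the relevant module is the $p$-adic wild kernel
$K^w_{2r-2}(\mathcal O_{L,S})_p$ of Banaszak \cite{Ban93}, where $p$ is an odd
prime. Extending a construction of Barrett \cite{Bar09}, Nickel \cite{Nic19}
attached a fractional Galois ideal $\mathcal J_r^S$ to the $L$-values at $s=r$
and predicted that
\begin{equation}\label{eqn:intro}
 \Nrd(x)\cdot\mathcal H_p(G)\cdot\mathcal J_r^S\subseteq
 \Ann_{\Z_p[G]}\bigl(K^w_{2r-2}(\mathcal O_{L,S})_p\bigr)
\end{equation}
whenever $x\in\Z_p[G]$ annihilates $\Z_p(r-1)_{G_L}$. Here $\Nrd$ is the reduced
norm and $\mathcal H_p(G)$ is the denominator ideal. His main theorem
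\cite[Theorem 7.13]{Nic19} derives \eqref{eqn:intro} from a leading term
conjecture at $s=r$. Granting a conjecture of Schneider, the leading term
conjecture is equivalent to the $p$-part of the equivariant Tamagawa number
conjecture (ETNC) for $(h^0(\Spec(L))(r),\Z[G])$ by \cite[Theorem 6.5]{Nic19}.

Nickel's proof of the main theorem first passes to a complex with finite
cohomology, using the additivity of refined Euler characteristics. It then
appeals to the theory of maximal noncommutative Fitting invariants. The key input
is a duality formula \cite[Lemma 4.4]{Nic11}, which links the invariant of one
cohomology group to that of the Pontryagin dual of the other. Also required are
results on direct sums \cite[Proposition 3.5]{Nic10}, on cyclic modules
\cite[Theorems 3.1 and 5.1]{JN13} and on annihilation \cite[Theorem 4.2]{Nic10}.

In this paper we prove the theorem in full generality without these tools.
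The complex in question has a projective representative
\[
 P^1\stackrel{a}{\longrightarrow}P^2\stackrel{(0,b)}{\longrightarrow}
 Y\oplus\Z_p[G],
\]
and $x=b(u)$ for some $u\in P^2$. A generator of $\mathcal J_r^S$ gives a map
$Y\to\ker(b)$. This map, the differential $a$ and the vector $u$ together form a
square matrix
\[
 P^1\oplus Y\oplus\Z_p[G]\longrightarrow P^2 .
\]
Over $\Q_p$ it is block triangular, so its reduced norm can be read off: it is
$\Nrd(x)$ times the given generator. When $x$ is not a zero divisor, which is the
only case we need, the wild kernel is a subquotient of its cokernel. Cramer's
rule now gives \eqref{eqn:intro}.

The argument has several antecedents. For abelian $G$, relations between the two
finite cohomology groups of a perfect complex were obtained by Burns and Greither
\cite{BG03} and by Snaith \cite[Theorem 2.4]{Sna05}. Encoding a complex in one
matrix is the theme of the organising matrices of Burns and Macias Castillo
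\cite{BMC14}. These were developed further, for complexes with a two-term
projective representative, by Macias Castillo and Tsoi \cite{MCT}, who name wild
kernels as a future application. Closest to our treatment of $x$ is a result of
Burns, Sano and Tsoi \cite[Proposition 2.8]{BST} over commutative orders. It
removes the third cohomology group of a complex at the cost of enlarging the
second and rescaling the determinant. Our use of generalised adjoints is that of
\cite[\S 4]{Nic10}. The map $\xi$ in \S\ref{subsec:main} and the idea of
exploiting the continuity of the reduced norm are taken from \cite{Nic19}.

In \S\ref{sec:cohomology} and \S\ref{sec:K} we collect the background needed to
state the leading term conjecture, which we do in \S\ref{sec:LTC}. There we also
prove the comparison with the ETNC. Its rationality part was obtained in
\cite{Nic19} by passing to $s=1-r$ and back, via the functional equation and
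Galois Gauss sums; we read it off at $s=r$. Its integral part is, as in
\cite{Nic19}, a matter of tracing definitions. The main theorem is proved in
\S\ref{sec:wild}, and its proof does not use the comparison.

\subsection*{Notation and conventions}
We put $\Lambda:=\Z_p[G]$ and write $\zeta(R)$ for the center of a ring $R$.
Modules are left modules, and matrices act on row vectors from the right.
For a $\Lambda$-module $M$ we set $M_{\Q_p}:=\Q_p\otimes_{\Z_p}M$ and let
$M_{\tf}$ be the image of $M$ in $M_{\Q_p}$. The complex $M[-n]$ consists of $M$
in degree $n$. A map and its scalar extensions are denoted by the same letter.

\section{Wild kernels and compact support cohomology}\label{sec:cohomology}

\subsection{The setup}
Throughout, $p$ is an odd prime and $r>1$ is an integer. We fix a finite set $S$
of places of $K$ which contains the set $S_\infty$ of archimedean places, the
$p$-adic places and the places that ramify in $L$. The set of places of $L$ above
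$S$ is $S(L)$, and $\mathcal O_{L,S}$ is the ring of $S(L)$-integers.

For $k\in\Z$ let $H_k^+(L)$ be the submodule of
$\bigoplus_{\sigma:L\to\C}(2\pi i)^{-k}\Z$ fixed by the diagonal action of complex
conjugation. The full sum is $\Z[G]$-free and $p$ is odd, so the $\Lambda$-modules
\[
 X:=H^+_{1-r}(L)\otimes\Z_p,\qquad X':=H^+_{-r}(L)\otimes\Z_p,\qquad
 Y:=X\oplus X'
\]
are projective. The Borel regulator \cite{Bor74} and the map
$l\mapsto(\sigma(l))_\sigma$ give $\R[G]$-isomorphisms
\begin{align*}
 \rho&:K_{2r-1}(\mathcal O_L)\otimes\R\longrightarrow H^+_{1-r}(L)\otimes\R,\\
 \iota&:L\otimes_\Q\R\longrightarrow
 \bigl(H^+_{1-r}(L)\oplus H^+_{-r}(L)\bigr)\otimes\R .
\end{align*}

\subsection{Galois cohomology}
The compact support cohomology complex $R\Gamma_c$ is the mapping fibre of
localization, so that there is an exact triangle
\begin{equation}\label{eqn:triangle}
 R\Gamma_c\longrightarrow R\Gamma(\mathcal O_{L,S},\Z_p(r))\longrightarrow
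 \bigoplus_{w\in S(L)}R\Gamma(L_w,\Z_p(r)).
\end{equation}
We write $H^i_c$ and $H^i_{\et}$ for the cohomology of its first and second term,
and put
\[
 U:=\bigoplus_{w\in S(L)}H^1(L_w,\Z_p(r)),\qquad T:=\Z_p(r-1)_{G_L},
\]
where $G_L$ is the absolute Galois group of $L$. As $r\neq1$, the group $T$ is
finite and cyclic. The conjectures below are formulated in terms of the following
known results.
\begin{itemize}
\item The $p$-adic Chern class maps
 $\ch:K_{2r-i}(\mathcal O_{L,S})\otimes\Z_p\to H^i_{\et}$ are isomorphisms for
 $i=1,2$ (Soul\'e, Rost, Voevodsky; see \cite{Sou79,Wei09}). Moreover,
 $K_{2r-1}(\mathcal O_{L,S})=K_{2r-1}(\mathcal O_L)$ and
 $K_{2r-2}(\mathcal O_{L,S})$ is finite \cite{Sou79,Bor74}.
\item The complex $R\Gamma_c$ is perfect over $\Lambda$
 \cite[Proposition 1.20]{BF96}. It is acyclic outside degrees $1$, $2$, $3$, and
 $H^3_c\simeq T$ by Poitou--Tate duality \cite[\S 8.6]{NSW}.
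\item The Bloch--Kato exponential $\exp:L\otimes_\Q\Q_p\to U_{\Q_p}$ is an
 isomorphism \cite[Corollary 3.8.4 and Example 3.9]{BK90}.
\end{itemize}

The \emph{$p$-adic wild kernel} $W:=K^w_{2r-2}(\mathcal O_{L,S})_p$ is the kernel
of
\[
 K_{2r-2}(\mathcal O_{L,S})\otimes\Z_p\simeq H^2_{\et}\longrightarrow
 \bigoplus_{w\in S(L)}H^2(L_w,\Z_p(r)).
\]
In degree $0$ only the archimedean places contribute to \eqref{eqn:triangle}, and
they contribute $X'$. We thus have an exact sequence
\begin{equation}\label{eqn:les}
 0\longrightarrow X'\longrightarrow H^1_c\longrightarrow H^1_{\et}
 \longrightarrow U\stackrel{\kappa}{\longrightarrow}H^2_c\longrightarrow W
 \longrightarrow0 .
\end{equation}

\subsection{Schneider's conjecture}
Schneider \cite{Sch79} conjectured that
$H^2_{\et}(\mathcal O_{L,S},\Q_p/\Z_p(1-r))$ is zero. By Poitou--Tate duality this
says that $H^1_{\et}\to U$ is injective, and we only use it in this form.
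Suppose that it holds. Then $H^1_c=X'$ and, $W$ being finite, the sequence
\begin{equation}\label{eqn:ses}
 0\longrightarrow(H^1_{\et})_{\Q_p}\longrightarrow U_{\Q_p}
 \stackrel{\kappa}{\longrightarrow}(H^2_c)_{\Q_p}\longrightarrow0
\end{equation}
is exact. As $X'$ is projective, morphisms from $X'[-n]$ to a complex in the
derived category correspond bijectively to maps from $X'$ to its $n$-th
cohomology group. Hence the complex called $C_{L,S}(r)$ in \cite[\S 3.4]{Nic19} is
\begin{equation}\label{eqn:C}
 C:=\cone\bigl(X'[-1]\to R\Gamma_c\bigr)\oplus X[-2]\oplus Y[-3],
\end{equation}
where the arrow induces the identity in degree $1$. It is perfect, it is acyclic
outside degrees $2$ and $3$, and
\begin{equation}\label{eqn:HC}
 H^2(C)=X\oplus H^2_c,\qquad H^3(C)=Y\oplus T .
\end{equation}

\section{Relative algebraic $K$-theory}\label{sec:K}

\subsection{The boundary map}
The group $K_0(\Lambda,\Q_p)$ is generated by classes $[P,\psi,P']$, with $P$ and
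$P'$ finitely generated projective $\Lambda$-modules and
$\psi:P_{\Q_p}\to P'_{\Q_p}$ a $\Q_p[G]$-isomorphism. The reduced norm identifies
$K_1(\Q_p[G])$ with $\zeta(\Q_p[G])^\times$ \cite[Theorem (45.3)]{CR87}, so the
exact sequence of relative $K$-theory \cite[Chapter 15]{Swa68} reads
\begin{equation}\label{eqn:K}
 K_1(\Lambda)\stackrel{\Nrd}{\longrightarrow}\zeta(\Q_p[G])^\times
 \stackrel{\partial_p}{\longrightarrow}K_0(\Lambda,\Q_p)\longrightarrow
 K_0(\Lambda).
\end{equation}
Here $\partial_p(\Nrd(\psi))=[\Lambda^n,\psi,\Lambda^n]$, and the last map sends
$[P,\psi,P']$ to $[P]-[P']$. Every endomorphism of a finitely generated
$\Q_p[G]$-module, invertible or not, has a reduced norm in $\zeta(\Q_p[G])$.
Over a splitting field it is a tuple of determinants. In particular, it is
continuous and multiplicative, and it can be computed on the graded pieces of a
stable filtration.

\subsection{Refined Euler characteristics}\label{subsec:Euler}
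A trivialization of a perfect complex $D$ is a $\Q_p[G]$-isomorphism
$t:H^{odd}(D)_{\Q_p}\to H^{ev}(D)_{\Q_p}$. Represent $D$ by a bounded complex
$P^\bullet$ of finitely generated projective modules, with coboundaries $B^i$ and
cocycles $Z^i$. After tensoring with $\Q_p$ we may split the filtrations
$B^i\subseteq Z^i\subseteq P^i$, whose graded pieces are $B^i$, $H^i(D)$ and
$B^{i+1}$. Then $t$ and the identity maps of the $B^i$ define an isomorphism
$\psi_t:P^{odd}_{\Q_p}\to P^{ev}_{\Q_p}$. The class
\[
 \chi(D,t):=[P^{odd},\psi_t,P^{ev}]\in K_0(\Lambda,\Q_p)
\]
depends only on $D$ and $t$ \cite{Bur04}. Composing $t$ with an automorphism $g$
adds $\partial_p(\Nrd(g))$ to it. We shall compute with the following standard
kind of representative.

\begin{lemma}\label{lem:model}
Let $D$ be a perfect complex of $\Lambda$-modules which is acyclic outside degrees
$2$ and $3$. Suppose that $H^3(D)=Y\oplus T$, where $Y$ is any projective and $T$
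any finite cyclic $\Lambda$-module. Then $D$ is represented by a complex
\begin{equation}\label{eqn:model}
 P^1\stackrel{a}{\longrightarrow}P^2\stackrel{(0,b)}{\longrightarrow}
 Y\oplus\Lambda
\end{equation}
of finitely generated projective modules in degrees $1$, $2$, $3$, whose last term
maps to $H^3(D)$ by $\id_Y\oplus\pi$ for a surjection $\pi:\Lambda\to T$.
In particular, $b(P^2)=\ker(\pi)$ contains $\Ann_\Lambda(T)$ and spans $\Q_p[G]$.
\end{lemma}

\begin{proof}
By truncation, $D$ is represented by a complex $M^2\to M^3$ of finitely generated
modules. Choose $\pi$, lift $\id_Y\oplus\pi$ to a map $Y\oplus\Lambda\to M^3$, and
let $N$ be the fibre product of $M^2$ and $Y\oplus\Lambda$ over $M^3$. Then
$N\to Y\oplus\Lambda$ also represents $D$. Write $N=P^2/P^1$ with $P^2$ free of
finite rank. This gives \eqref{eqn:model}, and it remains to see that $P^1$ is
projective. Its projective dimension $n$ is finite, because $D$ is perfect.
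If $n>0$, then $\Ext^n_\Lambda(P^1,\Lambda)\neq0$. But
$\Lambda\simeq\Hom_{\Z_p}(\Lambda,\Z_p)$, so this group is
$\Ext^n_{\Z_p}(P^1,\Z_p)$, which vanishes as $P^1$ is $\Z_p$-free.
\end{proof}

\section{The leading term conjecture}\label{sec:LTC}

\subsection{The statement}
Since $\iota$ and $\rho$ are isomorphisms, the Noether--Deuring theorem allows us
to choose $\Q[G]$-isomorphisms
\begin{align*}
 \alpha&:L\longrightarrow\bigl(H^+_{1-r}(L)\oplus H^+_{-r}(L)\bigr)\otimes\Q,\\
 \phi&:H^+_{1-r}(L)\otimes\Q\longrightarrow K_{2r-1}(\mathcal O_L)\otimes\Q .
\end{align*}
Let $L_S(r)\in\zeta(\R[G])^\times$ be the element whose component at an
irreducible character is the value at $r$ of its $S$-truncated Artin $L$-series.
We set
\[
 \mathcal R:=\Nrd\bigl(\iota^{-1}\circ(\rho\phi\oplus\id)\circ\alpha\bigr),\qquad
 \theta:=L_S(r)\,\mathcal R^{-1}\in\zeta(\R[G])^\times .
\]
In the notation of \cite{Nic19} one has $\theta=((A^S_{\phi_r})^{-1})^\sharp$.

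Assume Schneider's conjecture. To split \eqref{eqn:ses} is the same as to extend
$\phi^{-1}\ch^{-1}$ from $(H^1_{\et})_{\Q_p}$ to a $\Q_p[G]$-homomorphism
$\beta:U_{\Q_p}\to X_{\Q_p}$. By \eqref{eqn:HC}, each such $\beta$ gives a
trivialization
\[
 t:=(\beta,\kappa)\circ\exp\circ\,\alpha^{-1}:Y_{\Q_p}\longrightarrow
 (X\oplus H^2_c)_{\Q_p}
\]
of $C$. Another choice of $\beta$ changes $t$ by a unipotent automorphism, so
$\chi(C,t)$ does not depend on $\beta$. The following is
\cite[Conjecture 6.1]{Nic19}.

\begin{conj}[Nickel]\label{conj:LTC}
\leavevmode
\begin{enumerate}
\item[(i)] The map $H^1_{\et}\to U$ is injective.
\item[(ii)] The element $\theta$ lies in $\zeta(\Q[G])^\times$.
\item[(iii)] One has $\chi(C,t)=\partial_p(\theta)$.
\end{enumerate}
\end{conj}

\subsection{The relation to the equivariant Tamagawa number conjecture}
We first spell out the construction of Burns and Flach \cite[\S\S 3--4]{BF01} for
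the pair $(h^0(\Spec(L))(r),\Z[G])$. We write $[\,\cdot\,]$ for the determinant
functor with values in virtual objects, products as juxtaposition, and $\mathbf 1$
for the unit object. A perfect complex $D$ of $\Lambda$-modules and an isomorphism
$\tau:[D_{\Q_p}]\to\mathbf 1$ have a class
$\langle D,\tau\rangle\in K_0(\Lambda,\Q_p)$. It depends only on the pair
$([D],\tau)$ up to isomorphism, and
$\langle D,z\tau\rangle=\langle D,\tau\rangle+\partial_p(z)$ for
$z\in\zeta(\Q_p[G])^\times$. If $\tau$ is induced by the inverse of a
trivialization $t$, then by \cite[Theorem 6.2]{BB05}
\begin{equation}\label{eqn:BB}
 \langle D,\tau\rangle=-\chi(D,t)
 -\partial_p\bigl(\Nrd(-\id\mid B^{odd}_{\Q_p})\bigr).
\end{equation}

The fundamental line is
\[
 \Xi:=[L]\,\bigl[(K_{2r-1}(\mathcal O_L)\oplus H^+_{-r}(L))\otimes\Q\bigr]^{-1},
\]
and $(\rho^{-1}\oplus\id)\circ\iota$ induces $\vartheta_\infty:\Xi_\R\to\mathbf 1$.
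(Burns and Flach use Beilinson's regulator, which is $\rho/2$ by \cite{BGil}.
This alters $\vartheta_\infty$ by the rational factor
$\Nrd(2\mid H^+_{1-r}(L)\otimes\Q)$. As $2$ is an automorphism of the projective
module $X$, the factor is killed by $\partial_p$ and has no effect on
Theorem \ref{thm:ETNC}.)

For a finite place $v\in S$ put
$R\Gamma_v:=\bigoplus_{w\mid v}R\Gamma(L_w,\Q_p(r))$. Since $r>1$, this complex is
quasi-isomorphic to its Bloch--Kato finite part. Thus \cite[(19), (22)]{BF01} give
exact triangles
\[
 E_v[-1]\longrightarrow R\Gamma_v\longrightarrow
 D_v=\bigl(V_v\stackrel{f_v}{\longrightarrow}V_v\bigr).
\]
Here $E_v=0$ if $v\nmid p$. If $v\mid p$, then $E_v=L\otimes_KK_v$ and the first
arrow induces $\exp$. The complex $D_v$ lies in degrees $0$ and $1$, and
$\Nrd(f_v)^{-1}$ is the Euler factor at $v$, evaluated at $r$. So $D_v$ is acyclic
and
\[
 e:=\prod_{v\in S\setminus S_\infty}\Nrd(f_v)=L_S(r)/L_{S_\infty}(r)
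 \in\zeta(\Q[G])^\times .
\]
Together with \eqref{eqn:triangle} and $\ch$, these triangles yield
\begin{equation}\label{eqn:det}
 [(R\Gamma_c)_{\Q_p}]\simeq\Xi_{\Q_p}\prod_{v\in S\setminus S_\infty}[D_v]^{-1}.
\end{equation}
Trivializing each $[D_v]=[V_v][V_v]^{-1}$ by the identity of $V_v$ gives an
isomorphism $\omega:[(R\Gamma_c)_{\Q_p}]\to\Xi_{\Q_p}$, which is the inverse of
the map $\vartheta_p$ of \cite{BF01}.

These data, for all primes, attach to each $\vartheta:\Xi_\R\to\mathbf 1$ a class
$R\Omega(\vartheta)\in K_0(\Z[G],\R)$. For $z\in K_1(\R[G])$ one has
$R\Omega(z\vartheta)=R\Omega(\vartheta)+\hat\partial(\Nrd(z))$, where
$\hat\partial:\zeta(\R[G])^\times\to K_0(\Z[G],\R)$ is the extended boundary map
of \cite[\S 4.2]{BF01}. If $\vartheta$ is defined over $\Q$, then
$R\Omega(\vartheta)$ lies in the subgroup
$K_0(\Z[G],\Q)=\bigoplus_\ell K_0(\Z_\ell[G],\Q_\ell)$ and has $p$-component
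$\langle R\Gamma_c,\vartheta\omega\rangle$. An element $\hat\partial(z)$ lies in
this subgroup precisely when $z\in\zeta(\Q[G])^\times$, and its $p$-component is
then $\partial_p(z)$. The ETNC predicts the vanishing of
\[
 T\Omega:=\hat\partial(L_{S_\infty}(r))+R\Omega(\vartheta_\infty).
\]
Its $p$-part says that $T\Omega$ lies in $K_0(\Z[G],\Q)$ and that its
$p$-component $T\Omega_p$ is zero.

\begin{theorem}[{\cite[Theorem 6.5]{Nic19}}]\label{thm:ETNC}
\leavevmode
\begin{enumerate}
\item[(i)] One has $T\Omega\in K_0(\Z[G],\Q)$ if and only if
 $\theta\in\zeta(\Q[G])^\times$.
\item[(ii)] Under parts (i) and (ii) of Conjecture \ref{conj:LTC} one has
 $T\Omega_p=\partial_p(\theta)-\chi(C,t)$. Part (iii) is then equivalent to the
 $p$-part of the ETNC.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vartheta_0:\Xi\to\mathbf 1$ be induced by $(\phi\oplus\id)\circ\alpha$.
It is defined over $\Q$, and $\vartheta_\infty=\mathcal R^{-1}\vartheta_0$. Hence
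\begin{equation}\label{eqn:TOmega}
 T\Omega=\hat\partial(\theta e^{-1})+R\Omega(\vartheta_0),
\end{equation}
which proves (i).

For (ii), let $\omega'$ be obtained from \eqref{eqn:det} by trivializing each
$[D_v]$ through its acyclicity, that is, by $f_v$ instead of the identity. Then
$\omega=e\,\omega'$, so \eqref{eqn:TOmega} gives
\[
 T\Omega_p=\partial_p(\theta)+\langle R\Gamma_c,\vartheta_0\omega'\rangle .
\]
Over the semisimple ring $\Q_p[G]$, the isomorphism of determinants attached to
\eqref{eqn:triangle} can be computed from the cohomology sequence
\cite[\S 3]{BB05}. Omitting the subscripts $\Q_p$, we see that $\omega'$ is the
composite
\[
 [H^2_c][X']^{-1}\simeq[X\oplus H^2_c][X\oplus X']^{-1}
 \simeq[U][H^1_{\et}\oplus X']^{-1}\simeq\Xi .
\]
The second map is given by $(\beta,\kappa)^{-1}$ and $\ch\circ\phi$, so the first
two together express the exactness of \eqref{eqn:ses}. The third is given by
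$\exp^{-1}$ and $\ch^{-1}$. On the second term, $\vartheta_0\omega'$ is therefore
induced by
\[
 \alpha\circ\exp^{-1}\circ(\beta,\kappa)^{-1}=t^{-1}.
\]
The first map comes from the isomorphism $[R\Gamma_c]\simeq[C]$ over $\Lambda$
which cancels the two copies of $X$ and the two copies of $X'$ in \eqref{eqn:C}.
(Sign conventions for these cancellations only affect factors
$\Nrd(-\id\mid X_{\Q_p})$ and $\Nrd(-\id\mid X'_{\Q_p})$, which $\partial_p$
kills.) We may thus apply \eqref{eqn:BB} to $C$ and $t$. For the representative
\eqref{eqn:model} we have $B^{odd}_{\Q_p}=\Q_p[G]$, and $\partial_p(\Nrd(-1))=0$.
So $\langle R\Gamma_c,\vartheta_0\omega'\rangle=-\chi(C,t)$, as required.
\end{proof}

\begin{remark}
The torsion subgroup $H^0(L,\Q_p/\Z_p(r))$ of $H^1_{\et}$ always embeds into $U$,
and the map $(H^1_{\et})_{\Q_p}\to U_{\Q_p}$ does not depend on $S$. So part (i)
of Conjecture \ref{conj:LTC} is independent of $S$. By Theorem \ref{thm:ETNC} the
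whole conjecture is then independent of $S$, $\alpha$ and $\phi$.
\end{remark}

\section{Annihilating wild kernels}\label{sec:wild}

\subsection{Denominator ideals and Cramer's rule}
Let $H$ be a square matrix over $\Lambda$. Its generalised adjoint $H^\ast$ is
defined separately over each simple component of $\Q_p[G]$: if
$\sum_{j=0}^mc_jz^j$ is the reduced characteristic polynomial of $H$ there, then
$H^\ast=(-1)^{m+1}\sum_{j=1}^mc_jH^{j-1}$. The Cayley--Hamilton theorem gives
Cramer's rule
\[
 H^\ast H=HH^\ast=\Nrd(H)\cdot 1 .
\]
The \emph{denominator ideal} $\mathcal H_p(G)$ consists of those
$h\in\zeta(\Lambda)$ for which $hH^\ast$ has entries in $\Lambda$ for every square
matrix $H$ over $\Lambda$. The $\zeta(\Lambda)$-module generated by all the
$\Nrd(H)$ is denoted by $\mathcal I_p(G)$.

\begin{lemma}\label{lem:Cramer}
Let $\theta\in\zeta(\Q_p[G])^\times$ satisfy $[P,\psi,P']=\partial_p(\theta)$, and
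let $\Phi:P\to P'$ be a $\Lambda$-homomorphism. Then
$\nu:=\Nrd(\psi^{-1}\Phi)\,\theta$ lies in $\mathcal I_p(G)$, and
$\mathcal H_p(G)\,\nu\subseteq\Ann_\Lambda(\cok(\Phi))$.
\end{lemma}

\begin{proof}
By \eqref{eqn:K} we have $[P]=[P']$ in $K_0(\Lambda)$. After adding the identity
of a suitable projective module to $\psi$ and $\Phi$, we may thus assume that
$P=P'=\Lambda^n$. By \eqref{eqn:K} again, $\theta=\Nrd(\psi)\Nrd(V)$ for some
$V\in\GL_m(\Lambda)$. The matrix $H:=\Phi\oplus V$ has reduced norm $\nu$ and
cokernel $\cok(\Phi)$. For $h\in\mathcal H_p(G)$, the identity
$h\nu\cdot1=(hH^\ast)H$ shows that $h\nu$ lies in $\Lambda$ and kills this
cokernel.
\end{proof}

\subsection{A square matrix}
The next result is purely algebraic and is the core of the proof.

\begin{prop}\label{prop:key}
Let $D$, $Y$ and $T$ be as in Lemma \ref{lem:model}. Let
$t:Y_{\Q_p}\to H^2(D)_{\Q_p}$ be a trivialization and let
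$\theta\in\zeta(\Q_p[G])^\times$ satisfy $\chi(D,t)=\partial_p(\theta)$. Then for
every $\Lambda$-homomorphism $\xi:Y\to H^2(D)$ and every $x\in\Ann_\Lambda(T)$ the
element
\[
 \nu(x):=\Nrd(x)\,\Nrd(t^{-1}\xi)\,\theta
\]
lies in $\mathcal I_p(G)$, and
$\mathcal H_p(G)\,\nu(x)\subseteq\Ann_\Lambda(\cok(\xi))$.
\end{prop}

\begin{proof}
Represent $D$ by \eqref{eqn:model} and put $Z:=\ker(b)$, so that
$H^2(D)=Z/a(P^1)$. Lift $\xi$ to $\tilde\xi:Y\to Z$, choose $u\in P^2$ with
$b(u)=x$, and define
\[
 \Phi:P^{odd}=P^1\oplus Y\oplus\Lambda\longrightarrow P^2=P^{ev},\qquad
 (v,y,\lambda)\mapsto a(v)+\tilde\xi(y)+\lambda u .
\]
After tensoring with $\Q_p$, both $\Phi$ and the isomorphism $\psi_t$ of
\S\ref{subsec:Euler} respect the filtrations
\[
 P^1\subseteq P^1\oplus Y\subseteq P^{odd}\qquad\text{and}\qquad
 a(P^1)\subseteq Z\subseteq P^2 .
\]
Identify $(P^2/Z)_{\Q_p}$ with $\Q_p[G]$ via $b$. On the three graded pieces,
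$\psi_t$ induces $a$, $t$ and the identity, whereas $\Phi$ induces $a$, $\xi$ and
right multiplication by $x$. Therefore
\[
 \Nrd(\psi_t^{-1}\Phi)=\Nrd(t^{-1}\xi)\,\Nrd(x).
\]
By Lemma \ref{lem:Cramer}, $\nu(x)$ lies in $\mathcal I_p(G)$ and
$\mathcal H_p(G)\,\nu(x)\subseteq\Ann_\Lambda(\cok(\Phi))$.

Suppose that $x$ is invertible in $\Q_p[G]$. If $\Phi(v,y,\lambda)$ lies in $Z$,
then applying $b$ gives $\lambda x=0$ and so $\lambda=0$. Thus
\[
 \cok(\xi)=Z/\bigl(a(P^1)+\tilde\xi(Y)\bigr)\longrightarrow\cok(\Phi)
\]
is injective, and we are done in this case.

For arbitrary $x$ and all large $n$, the element $x+p^n$ annihilates $T$ and is
invertible in $\Q_p[G]$, since multiplication by $x$ has only finitely many
eigenvalues. So for $h\in\mathcal H_p(G)$ the elements $h\nu(x+p^n)$ eventually
lie in the compact set $\Ann_\Lambda(\cok(\xi))$, and so does their limit
$h\nu(x)$.
\end{proof}

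\subsection{The annihilation theorem}\label{subsec:main}
We return to the notation of \S\ref{sec:cohomology} and \S\ref{sec:LTC}, and
assume parts (i) and (ii) of Conjecture \ref{conj:LTC}. The \emph{canonical
fractional Galois ideal} $\mathcal J_r^S$ of \cite[\S 7.3]{Nic19} is the
$\zeta(\Lambda)$-submodule of $\zeta(\Q_p[G])$ generated by the products
\[
 \Nrd(\gamma)\,\Nrd(\delta)\,\theta,
\]
where $\gamma\in\End_{\Q_p[G]}(Y_{\Q_p})$ and $\delta\in\End_{\Q_p[G]}(X_{\Q_p})$
satisfy
\begin{equation}\label{eqn:gamma-delta}
 \exp\alpha^{-1}\gamma(Y)\subseteq U_{\tf}\qquad\text{and}\qquad
 \delta\beta(U_{\tf})\subseteq X
\end{equation}
for some choice of $\beta$.

\begin{theorem}[{\cite[Theorem 7.13 and Remark 7.15]{Nic19}}]\label{thm:main}
Let $L/K$ be any Galois extension of number fields, with group $G$, let $p$ be an
odd prime and let $r>1$. If Conjecture \ref{conj:LTC} holds, then every
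$x\in\Ann_{\Z_p[G]}(\Z_p(r-1)_{G_L})$ satisfies
\[
 \Nrd(x)\cdot\mathcal H_p(G)\cdot\mathcal J_r^S\subseteq
 \Ann_{\Z_p[G]}\bigl(K^w_{2r-2}(\mathcal O_{L,S})_p\bigr)
\]
and $\Nrd(x)\cdot\mathcal J_r^S\subseteq\mathcal I_p(G)$.
\end{theorem}

\begin{corollary}
Both inclusions follow from Schneider's conjecture together with the $p$-part of
the ETNC for $(h^0(\Spec(L))(r),\Z[G])$. If $L$ is abelian over $\Q$, they follow
from Schneider's conjecture alone.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:ETNC} and \ref{thm:main}. For $L$ abelian over $\Q$ the
ETNC for this pair is a theorem of Burns and Flach \cite{BF06}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat one generator of $\mathcal J_r^S$. So let $\gamma$, $\delta$
and $\beta$ satisfy \eqref{eqn:gamma-delta}, and form $t$ with this $\beta$.
As $Y$ is projective, $\exp\alpha^{-1}\gamma:Y\to U_{\tf}$ lifts to a map
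$\eta:Y\to U$. By \eqref{eqn:gamma-delta} we may define
\[
 \xi:=(\delta\beta\exp\alpha^{-1}\gamma,\ \kappa\eta):
 Y\longrightarrow X\oplus H^2_c=H^2(C).
\]
Over $\Q_p$ we have $\xi=(\delta\oplus\id)\circ t\circ\gamma$, and hence
$\Nrd(t^{-1}\xi)=\Nrd(\gamma)\Nrd(\delta)$. The second component of $\xi$ factors
through $\kappa$, so $\cok(\xi)$ surjects onto $\cok(\kappa)$, which is the wild
kernel by \eqref{eqn:les}. Since $\chi(C,t)=\partial_p(\theta)$, both assertions
follow from Proposition \ref{prop:key} with $D=C$.
\end{proof}

\end{document}
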